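# Granular media: power-law stress tails in the vectorial $q$-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vectorial ('three-leg') $q$-model describes a granular packing in which both components of the force are balanced. Simulations, and the analogy with the scalar $q$-model, have suggested that its stress distribution decays exponentially or faster. We prove that it decays as a power law. For every non-degenerate, non-critical disorder, however weak, and in every dimension, the probabilities of a compression and of a tension larger than $\lambda$ are both of order $\lambda^{-\mu}$, with $2<\mu<\infty$. The cause is a parametric resonance between the two stress rays. For two-dimensional packings we also compute the stationary correlation function exactly, and show that the coarse-grained response of almost every sample has two Gaussian peaks. At the critical disorder, the mean square response spreads over the whole cone between these peaks, following an arcsine law.

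## I. Introduction

### A. Basic phenomenology

Contact forces in a bead pack fluctuate strongly from grain to grain. The scalar $q$-model [1] accounts for this by letting each grain share its weight at random between its lower neighbours. Uniform sharing gives an exponential tail. The 'critical' rule, in which each grain rests on a single neighbour, gives a power law.

The scalar model ignores horizontal forces. When these are balanced too, stress obeys a wave equation in which depth acts as time [2]. The three-leg model of Claudin, Bouchaud, Cates and Wittmer [3] is a lattice version of this equation, with a wave speed that can vary from grain to grain. Bouchaud's lecture notes [4] review both models.

### B. Theoretical issues

We address two questions about the disordered three-leg model.

The first is the **stress distribution**. The tail is exponential in a special 'double scalar' model, where the two rays decouple. Simulations of the three-leg model gave a tail $\exp(-w^\beta)$, with $\beta\simeq1$ at strong disorder and $\beta>1$ at weaker disorder [3,5]. In [4] this is taken as evidence that the exponential tail extends beyond the scalar model. We show that the asymptotic tail is a power law in all the three-leg cases simulated.

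The second is the **response to a point load in a single sample**. The calculations of [3,4] concern the averaged response, whereas the un-averaged one fluctuates strongly and changes sign. We determine its large scale form without any expansion in the disorder.

Several earlier works are related.

- Second moments of the scalar model are known exactly [6], and its response is known to be almost surely Gaussian on large scales [7]. Our second moment calculations are the vectorial counterpart.
- Vectorial models that exclude tension have been studied mainly numerically [8].
- Moukarzel found that response functions of disordered isostatic networks are power-law distributed and grow exponentially with depth, through multiplicative effects ([9], see also [10]). The present situation differs in that a stationary state of finite variance exists.
- Power laws in random linear recursions go back to Kesten [11]. The closest rigorous result we know is that of Junk and Lacoin [12], who bound the tail of the directed polymer partition function above and below by the same power.

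From the polymer literature we borrow the idea of comparing with the largest point-to-point amplitude, and of restarting the process when it first becomes large. The polymer arguments use positive weights. Here the weights have both signs and the total force is conserved, so neither amplification nor its control can be obtained in that way.

## II. The Vectorial Model I: Stationary state

### A. Definition and main results

Grains sit at $z=(x,t)$, where $x\in\mathbb Z^D$ and the integer $t$ increases downwards. A grain receives a vertical force $w$ and a horizontal force $s\tan\psi$, where $\psi$ is the angle of its oblique legs. It has one vertical leg, with offset $e_0=0$, and $2D$ oblique legs, with unit offsets $e_{\pm j}=\pm e_j$.

A fraction $p=1-a$ of $w$ goes through the vertical leg. The vertical components of the forces in the legs are

$$f_0=(1-a)w,\qquad f_{\pm j}=\tfrac12\left(aw/D\pm s_j\right),$$

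and the next layer receives

$$w(x,t+1)=\sum_\alpha f_\alpha(x-e_\alpha,t),\qquad s_j(x,t+1)=f_j(x-e_j,t)-f_{-j}(x+e_j,t).\tag{1}$$

For $D=1$ this is exactly the three-leg model of [3,4]. The case $D=2$ extends it to three-dimensional packings. As in [3], forces are allowed to become negative.

The $p(z)\in[0,1]$ are independent, with an arbitrary common law that is not a point mass. We set

$$m=\langle a\rangle,\qquad c_0=\sqrt{m/D},\qquad \xi=\frac{a-m}{\sqrt{m(1-m)}},\qquad \kappa=\langle\xi^2\rangle=1-\frac{\langle p(1-p)\rangle}{m(1-m)} .$$

Thus $0<\kappa\le1$. We call the disorder *critical* when $\kappa=1$, that is, when $p$ takes only the values $0$ and $1$. The letters $c,C$ denote positive constants that may change from line to line.

**(A) Stationary state.** *Let $\kappa<1$, and load the top layer with $w=1$, $s=0$. As the top is moved up to infinity, the forces converge, almost surely and in mean square, to a field that is stationary in $x$ and $t$, with $\langle w\rangle=1$ and $\langle s\rangle=0$. For $D=1$, the connected correlations within a layer are*

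$$\langle w_xw_{x'}\rangle_c=\theta\,\delta_{xx'},\quad \langle s_xs_{x'}\rangle=m\theta\,\delta_{xx'},\quad\langle w_xs_{x'}\rangle=0,\qquad \theta=\frac{\kappa}{1-\kappa}=\frac{{\rm Var}\,p}{\langle p(1-p)\rangle}.\tag{2}$$

**(B) Power-law tail.** *For any $D$ and any disorder with $\kappa<1$, there is an exponent $2<\mu<\infty$ such that in the stationary state, for each choice of sign,*

$$c\,\lambda^{-\mu}\le \mathbb P(\pm w>\lambda)\le C\,\lambda^{-\mu}\qquad(\lambda\ge1).\tag{3}$$

*At depth $H$, the moment $\langle|w|^n\rangle$ is bounded in $H$ for $1\le n<\mu$, and grows exponentially with $H$ for $n>\mu$. Moreover,*

$$\mu\ge n\quad\text{whenever } n\ge2\text{ and }(n-1)\langle|\xi|^n\rangle^{2/n}\le1 .\tag{4}$$

*If $\xi=\sigma X$, with $m$ and the law of $X$ fixed, then as $\sigma\to0$*

$$c\,\sigma^{-2}\le\mu\le C\left(\sigma^{-2}|\log\sigma|\right)^{D+1}.\tag{5}$$

**(C) Response function.** *Let $D=1$. Let $R(x,t)$ be the vertical force produced by a unit vertical load at the origin, and let $h=\langle R\rangle$. Set $\nu=1/4$ if $\kappa<1$, and $\nu=1/2$ if $\kappa=1$. For any Schwartz function $f$, any $0<\alpha\le1$ and any $\varepsilon>0$, almost surely*

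$$\sup_{y\in\mathbb R}\Big|\sum_x\,[R(x,t)-h(x,t)]\,f\Big(\frac{x-y}{t^\alpha}\Big)\Big|=O(t^{\nu-\alpha+\varepsilon}).\tag{6}$$

*Set $\gamma=(1-m)/4$ and $A=\frac14(8\pi\gamma)^{-1/2}$. For continuous $F$ of compact support, as $H\to\infty$,*

$$H^{-2\nu}\sum_z\langle R(z)^2\rangle F(z/H)\longrightarrow
\begin{cases}\displaystyle\frac{A}{1-\kappa}\sum_\pm\int_0^\infty F(\pm c_0t,t)\,\frac{dt}{\sqrt t},&\kappa<1,\\[3mm]
\displaystyle\iint_{|x|<c_0t}\frac{F(x,t)\,dx\,dt}{2\pi\sqrt{c_0^2t^2-x^2}},&\kappa=1.\end{cases}\tag{7}$$

Statement (B) is the main result. We prove (A) in this section, (B) in Section III and (C) in Section IV.

### B. An orthogonal decomposition

The rule (1) has the form of a lattice Boltzmann scheme, and we use a weighted norm of the kind familiar there [13]. Put $u=(w,s/c_0)$, $\pi_0=1-m$ and $\pi_{\pm j}=m/2D$. Direct substitution gives

$$\big(f_\alpha/\sqrt{\pi_\alpha}\big)_\alpha=Ju+\xi\,w\,v .$$

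The first column of $J$ is $(\sqrt{\pi_\alpha})_\alpha$. The column acting on $s_j/c_0$ has entries $\pm1/\sqrt2$ on the legs $\pm j$, and zero elsewhere. The vector $v$ has entries $v_0=-\sqrt m$ and $v_{\pm j}=\sqrt{(1-m)/2D}$. The columns of $J$ together with $v$ are orthonormal, and for $D=1$ they form a basis.

Let $S$ be the unitary operator that shifts leg $\alpha$ by $e_\alpha$, and let $Qu=w$. Equation (1) becomes

$$u_{t+1}=Mu_t+b\,(\xi_t\,Qu_t),\qquad M=J^{T}SJ,\quad b=J^{T}Sv .\tag{8}$$

We write $\|\cdot\|$ for the $\ell^2$ norm. Bessel's inequality, applied to $S^TJ\phi$, gives for any field $\phi$

$$\|M^T\phi\|^2+\|b^T\phi\|^2\le\|\phi\|^2,\qquad\text{with equality if }D=1.\tag{9}$$

**• Decay without noise.** In Fourier space, $S(k)={\rm diag}(e^{-ik\cdot e_\alpha})$. Suppose that $M(k)$ has an eigenvalue of modulus one, with eigenvector $u$. Then $SJu$ lies in the range of $J$, so $Ju$ is an eigenvector of $S(k)$.

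If the phases $e^{-ik\cdot e_\alpha}$ are distinct, $Ju$ must be carried by a single leg. This is impossible, because $Ju\perp v$ and $v$ has no zero entry. The spectral radius of $M(k)$ is therefore less than one for all such $k$. Dominated convergence gives $\|(M^T)^L\phi\|\to0$, and also

$$\sup_x|((M^T)^L\phi)(x)|\le\epsilon_L\|\phi\|,\qquad \epsilon_L^2=\int\frac{d^Dk}{(2\pi)^D}\|M(k)^L\|^2\xrightarrow[L\to\infty]{}0 .\tag{10}$$

**• The bare kernels.** With $\delta$ the unit mass at $x=0$, define

$$h(\cdot,t)=QM^tQ^T\delta\quad(t\ge0),\qquad g(\cdot,t)=QM^{t-1}b\,\delta\quad(t\ge1),$$

and set them to zero otherwise. Averaging (8) shows that $h=\langle R\rangle$. Both kernels are even in $x$, by reflection symmetry. Both vanish for $|x|>t$, where $|x|$ is the maximum norm. Since $b(k=0)=J^Tv=0$,

$$\sum_xg(x,t)=0.\tag{11}$$

### C. The adjoint dynamics and the correlation function

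Take a finitely supported test field $\phi$ in the observation layer, and number the layers *upwards* from there. Transposing (8) gives

$$\phi_0=\phi,\qquad G^\phi(\cdot,t)=b^T\phi_{t-1},\qquad \phi_t=M^T\phi_{t-1}+Q^T\big(\xi(\cdot,t)\,G^\phi(\cdot,t)\big).\tag{12}$$

If the loaded surface is $H$ layers higher, $\sum_x\phi(x)\cdot u(x)$ equals $W_H^\phi=\sum_xQ\phi_H(x)$. Since $M(k=0)=1$,

$$W_H^\phi=W_0^\phi+\sum_{t=1}^H\sum_x\xi(x,t)\,G^\phi(x,t).\tag{13}$$

The quantity $G^\phi(x,t)$ involves only layers before $t$, so $W_H^\phi$ is a martingale.

We drop the superscript when $\phi=Q^T\delta$. Then $W_H$ is the vertical force on one grain. With $g^\phi(\cdot,t)=b^T(M^T)^{t-1}\phi$, equation (12) gives

$$G^\phi(z)=g^\phi(z)+\sum_yG^\phi(y)\xi(y)g(z-y),$$

and hence

$$G^\phi(z)=g^\phi(z)+\sum_{r\ge1}\ \sum_{y_1,\dots,y_r}g^\phi(y_1)\,\xi(y_1)\,g(y_2-y_1)\cdots\xi(y_r)\,g(z-y_r).\tag{14}$$

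The sites $y_1,\dots,y_r,z$ lie in strictly increasing layers. Thus $G^\phi(z)$ is affine in each $\xi(y)$ separately, and the terms of (14) are orthogonal.

Summing (9) over the layers gives $\|g^\phi\|\le\|\phi\|$, where $\|g^\phi\|$ is the norm over all $z$. In particular $\|g\|\le1$. For $D=1$ these are equalities. With $V^\phi=\sum_zG^\phi(z)^2$, we obtain

$$\lim_{H\to\infty}{\rm Var}\,W_H^\phi=\kappa\langle V^\phi\rangle=\frac{\kappa\,\|g^\phi\|^2}{1-\kappa\|g\|^2}.$$

For $\kappa<1$ the martingale is therefore bounded in mean square, and converges to a limit $W^\phi$. These limits define a stationary solution of (1), in which each layer depends only on the disorder above it. For $D=1$ the variance equals $\theta\|\phi\|^2$ for every $\phi$, which is (2). This proves (A).

If the load comes instead from a weight $w_0$ per grain, the force at depth $H$ is $w_0\sum_{j\le H}W_j$. Divided by $w_0H$, it has the same limit $W$. The tail (3) therefore also applies under gravity.

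**• Cutting the expansion at one site.** Let $G_y(z)$ and $W_y$ be the copies of $G$ and $W$ with the origin moved to $y$. They depend only on layers after $y$. Collecting the terms of (14) that contain $\xi(y)$ gives

$$\frac{\partial G(z)}{\partial\xi(y)}=G(y)\,G_y(z),\qquad \frac{\partial W}{\partial\xi(y)}=G(y)\,W_y .\tag{15}$$

The function $G$ also has a direct meaning when layers are numbered downwards. Expanding (8) shows that it is the vertical force generated by the field $b\,\delta$ placed in layer $1$, and that

$$\frac{\partial w(z)}{\partial\xi(y)}=w(y)\,G_y(z).\tag{16}$$

We call $G$ the *gain*.

## III. The Vectorial Model II: Stress distribution and the power-law tail

In this section $\kappa<1$. We first show that the gain is unbounded. We then define $\mu$ from its tail, and finally transfer this tail to the stress.

### A. Parametric resonance

**• Reproducing a given pattern.** Fix $0<\eta<1$ such that $\mathbb P(\xi\ge\eta)\ge\eta$ and $\mathbb P(\xi\le-\eta)\ge\eta$. If the pair $(X,X')$ is independent of $\xi$, then conditionally on this pair,

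$$|X+\xi X'|\ge|X|+\eta|X'|\quad\text{with probability at least }\eta.\tag{17}$$

The right-hand side is the maximum of $|X+\xi^*X'|$ over $|\xi^*|\le\eta$. Now let $F$ be affine in each of $r$ variables, and let $\xi^*\in[-\eta,\eta]^r$. Replacing the coordinates of $\xi^*$ by random ones, one at a time, gives

$$\mathbb P\big(|F(\xi)|\ge|F(\xi^*)|\big)\ge\eta^r.\tag{18}$$

It is therefore enough to find one deterministic pattern that amplifies the force.

**• A layered pattern.** Let $a$ depend on $t$ only, and take the wave vector $(k,0,\dots,0)$. By (1), each layer multiplies $(\hat w,\hat s_1)$ by

$$\begin{pmatrix}1-\frac aD(1-\cos k)&-i\sin k\\-i\frac aD\sin k&\cos k\end{pmatrix}=1-ik\mathcal A_a+O(k^2),\qquad \mathcal A_a=\begin{pmatrix}0&1\\a/D&0\end{pmatrix}.$$

Let $0<a_1<a_2$ correspond to $\xi=\mp\eta/2$. Put $c_j=\sqrt{a_j/D}$ and $\chi=c_2/c_1>1$. We use the classical way of pumping an oscillator, by switching its frequency every quarter period.

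Since $\mathcal A_{a_j}^2=c_j^2$, a slab of $\lfloor\pi/(2c_jk)\rfloor$ layers with $a=a_j$ acts as $-i\mathcal A_{a_j}/c_j+O(k)$. A slab of the first kind followed by one of the second kind acts as

$$-\frac{\mathcal A_{a_2}\mathcal A_{a_1}}{c_1c_2}+O(k)=-\begin{pmatrix}1/\chi&0\\0&\chi\end{pmatrix}+O(k).$$

Fix $k$ equal to a sufficiently small multiple of $\chi-1$. This matrix then preserves the cone $|\hat w|\le|\hat s_1|$, and on that cone it multiplies $|\hat s_1|$ by at least $(1+\chi)/2$.

In these variables the field $b\,\delta$ is proportional to $(\cos k-1,-i\sin k)$, which lies in the cone. When the two slabs are repeated, $|\hat s_1|$ therefore grows exponentially from period to period.

The first row of the one-layer matrix gives $|\sin k|\,|\hat s_1(t)|\le|\hat w(t)|+|\hat w(t+1)|$. Also $|\hat G(k,t)|\le(2t+1)^D\max_x|G(x,t)|$. Together with (18), this shows that for some $\omega>0$ and infinitely many $t$,

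$$\mathbb P\Big(\max_x|G(x,t)|>e^{\omega t}\Big)\ge\eta^{\,t(2t+1)^D}>0 .\tag{19}$$

### B. The exponent $\mu$

Let $G^*=\sup_z|G(z)|$ and $T(\lambda)=\mathbb P(G^*>\lambda)$. By (19), $T$ never vanishes.

**• Gains multiply.** Order the sites by layer, and lexicographically within each layer. The event that $y$ is the first site with $|G(y)|>\lambda$ depends only on earlier layers. Independently, with probability $T(\lambda')$, there is a site $z$ with $|G_y(z)|>\lambda'$. Take the first such $z$.

None of this involves $\xi(y)$. By (15) and (17), $|G(z)|>\eta\lambda\lambda'$ with conditional probability at least $\eta$. Summing over $y$ gives

$$T(\eta\lambda\lambda')\ge\eta\,T(\lambda)\,T(\lambda').\tag{20}$$

The function $I(r)=-\log[\eta T(e^r/\eta)]$ is thus finite, non-decreasing and subadditive. By Fekete's lemma, $I(r)/r$ tends to $\mu:=\inf_{r>0}I(r)/r<\infty$. In other words,

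$$T(\lambda)\le C\lambda^{-\mu},\qquad T(\lambda)=\lambda^{-\mu+o(1)}\quad(\lambda\to\infty).\tag{21}$$

**• Lower bound on $\mu$.** We use the standard smoothness inequality for $L^n$ [14], whose proof is short. Let $n\ge2$, let $X$ be a bounded random vector independent of $\xi$, and let $e$ be a fixed vector. The function $F(r)=\langle\|X+r\xi e\|^n\rangle$ satisfies $F'(0)=0$. Hölder's inequality gives

$$F''\le n(n-1)F^{1-2/n}\langle|\xi|^n\rangle^{2/n}\|e\|^2.$$

Hence $(F^{2/n})''\le2(n-1)\langle|\xi|^n\rangle^{2/n}\|e\|^2$. Under the condition in (4), two integrations give $F(1)^{2/n}\le F(0)^{2/n}+\|e\|^2$.

Apply this to each site of layer $t$ in (12), in turn, and use (9):

$$\big\langle\|\phi_t\|^n\,\big|\,\phi_{t-1}\big\rangle^{2/n}\le\|M^T\phi_{t-1}\|^2+\|b^T\phi_{t-1}\|^2\le\|\phi_{t-1}\|^2 .$$

So $\|\phi_t\|^n$ is a non-negative supermartingale. Since $G^*\le\sup_t\|\phi_t\|$, the maximal inequality gives $T(\lambda)\le\lambda^{-n}$. This proves (4). Because $\kappa<1$, the condition in (4) holds for some $n>2$, and so $\mu>2$.

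**• Weak disorder.** The lower bound in (5) follows from (4), with $n=1+1/\sup\xi^2$.

For the upper bound, $\eta$, $\chi-1$ and $k$ can all be taken of order $\sigma$. The layered pattern then gives a growth $e^{c\sigma^2t}$, with prefactors that are powers of $\sigma$ and $t$. It produces $|G|>\eta^{-2}$ at a depth $t=O(\sigma^{-2}|\log\sigma|)$. Using (18) and taking $r=\log(1/\eta)$, we find $\mu\le I(r)/r\le1+t(2t+1)^D$.

### C. From the gain to the stress

A large stress might in principle come from many moderate gains, with no single large one. We now show that this does not change the order of the tail.

Fix an integer $N>\mu/2$. Let $\Phi(x)=x^N$ for $0\le x\le1$, and $\Phi(x)=1+N(x-1)$ for $x\ge1$. This function is convex and satisfies $\Phi(2x)\le2^N\Phi(x)$. Write

$$[X]_\lambda=\big\langle\Phi(X^2/\lambda^2)\big\rangle .$$

Then $\mathbb P(|X|>\lambda)\le[X]_\lambda$ and $[X+X']_\lambda\le C([X]_\lambda+[X']_\lambda)$.

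We need the Burkholder–Davis–Gundy (BDG) inequality [15]. Let $\Psi$ be convex and increasing, with $\Psi(0)=0$ and $\Psi(2x)\le K\Psi(x)$. For any martingale with $X_0=0$,

$$\Big\langle\Psi\big(\max_j\|X_j\|\big)\Big\rangle\le C_K\Big\langle\Psi\Big(\big(\textstyle\sum_j\|X_j-X_{j-1}\|^2\big)^{1/2}\Big)\Big\rangle .$$

It holds for values in any Hilbert space, by reduction to the plane [16].

Define $Y^\phi\ge0$ by $(Y^\phi)^2=\sup_t\|\phi_t\|^2+V^\phi$. We claim that, uniformly in $\lambda>0$ and $\|\phi\|\le1$,

$$[Y^\phi]_\lambda+[W^\phi-W^\phi_0]_\lambda\le C\,[1+G^*]_\lambda .\tag{22}$$

We prove this with all sums and suprema restricted to $t\le H$, so that every quantity is bounded. The constants do not depend on $H$, and Fatou's lemma removes the restriction.

**• The norm is controlled by the largest gain.** Let $G^{\phi*}=\sup_z|G^\phi(z)|$. Squaring (12) and using (9) gives

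$$\|\phi_t\|^2+(1-\kappa)\sum_{t'\le t}\|G^\phi(\cdot,t')\|^2\le1+Z_t .$$

Here $Z$ is a martingale, revealed site by site, whose increment at $z=(x,t)$ is

$$2\xi(z)\,G^\phi(z)\,(QM^T\phi_{t-1})(x)+(\xi(z)^2-\kappa)\,G^\phi(z)^2 .$$

It follows that $(Y^\phi)^2\le C(1+\max|Z|)$.

Now iterate (12) over $L$ layers, or back to $t=0$ if $t<L$. Since $M$ has finite range and $\xi$ is bounded, (10) gives

$$|\phi_t(x)|\le\epsilon_LY^\phi+C_L(1+G^{\phi*}).$$

The square root of the sum of squared increments of $Z$ is therefore at most

$$C\sqrt{V^\phi}\,\big(\epsilon_LY^\phi+C_L(1+G^{\phi*})\big)\le\varepsilon\,(Y^\phi)^2+C_\varepsilon(1+G^{\phi*})^2,$$

where $\varepsilon$ can be made arbitrarily small by the choice of $L$. The BDG inequality, together with $\Phi(\varepsilon x)\le\varepsilon\Phi(x)$, yields

$$[Y^\phi]_\lambda\le C\varepsilon[Y^\phi]_\lambda+C_\varepsilon[1+G^{\phi*}]_\lambda,$$

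with $C$ independent of $\varepsilon$. Choosing $C\varepsilon\le1/2$, we get

$$[Y^\phi]_\lambda\le C\,[1+G^{\phi*}]_\lambda .\tag{23}$$

**• A general source is controlled by a point source.** Grouping the terms of (14) by their first site gives

$$G^\phi=g^\phi+\sum_yg^\phi(y)\,\xi(y)\,G_y .$$

If the sites $y$ are revealed in *decreasing* order, the sum is a martingale with values in the space of square-summable functions of $z$. Its squared increments add up to at most $C\sum_yg^\phi(y)^2\|G_y\|^2$.

The weights $g^\phi(y)^2$ sum to at most one, and each $\|G_y\|^2$ is bounded by a copy of $V$. The BDG and Jensen inequalities thus give

$$[\sqrt{V^\phi}]_\lambda\le C\,[1+\sqrt V]_\lambda\le C\,[1+G^*]_\lambda .$$

The last step is (23) for the point source. Since $G^{\phi*}\le\sqrt{V^\phi}$, a second use of (23) bounds the first term of (22). The second term is at most $C[\sqrt{V^\phi}]_\lambda$, by BDG applied to (13). This proves (22).

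**• Upper bound on the tail.** We have

$$[1+G^*]_\lambda=\int_0^\infty\mathbb P(1+G^*>\lambda r)\,d\Phi(r^2).\tag{24}$$

The integral $\int_0^\infty r^{-\mu}d\Phi(r^2)$ converges, because $2<\mu<2N$. By (21), the quantity (24) is at most $C\lambda^{-\mu}$. Applying (22) to each component of the force gives

$$\mathbb P(|u(z)|>\lambda)\le C\lambda^{-\mu}.\tag{25}$$

**• Lower bound on the tail.** Let

$$U(\lambda)=\sup_{\|\phi\|\le1}\mathbb P\big(\sup_t\|\phi_t\|>\lambda\big),$$

so that $U\ge T$. One layer multiplies $\|\phi_t\|$ by at most $K=1+\sup|\xi|$. Restart the process when its norm first exceeds $\lambda$. This gives $U(K\lambda\lambda')\le U(\lambda)U(\lambda')$ for $\lambda,\lambda'\ge1$.

By iteration, $U(\lambda)^j\ge T((K\lambda)^j/K)$. Taking $j$-th roots and letting $j\to\infty$, equation (21) gives $U(\lambda)\ge(K\lambda)^{-\mu}$.

By (22), the integral (24) is then at least $c\lambda^{-\mu}$ for $\lambda\ge1$. By (21), the ranges $r<\varepsilon$ and $r>1/\varepsilon$ contribute less than $c\lambda^{-\mu}/2$ for a small fixed $\varepsilon$. The remaining range contributes at most $\Phi(\varepsilon^{-2})\,\mathbb P(1+G^*>\varepsilon\lambda)$. Therefore $T(\lambda)\ge c\lambda^{-\mu}$ for $\lambda\ge1$.

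Finally, repeat the argument for (20), using the second identity in (15):

$$\mathbb P(|W|>\eta\lambda/2)\ge\eta\,T(\lambda)\,\mathbb P(W>1/2).$$

The last factor is positive because $\langle W\rangle=1$. Hence

$$\mathbb P(|w|>\lambda)\ge c\lambda^{-\mu}\qquad(\lambda\ge1).\tag{26}$$

### D. Compression and tension

It remains to prove (26) for each sign separately. The idea is that the resonance amplifies a large force, and force balance then requires large forces of both signs nearby.

We work with the stationary field, numbering the layers downwards. Take a depth $t$ for which (19) holds, and put $B=(4t+1)^D$. Let $\mathcal E$ be the event

$$|w(0,0)|>\lambda,\qquad\sum_{|x|\le2t}|u(x,0)|^2\le(C_1B\lambda)^2 .$$

By (25) and a union bound, the second condition fails with probability at most $CC_1^{-\mu}B^{1-\mu/2}\lambda^{-\mu}$. Since $\mu>2$, equation (26) lets us fix $C_1$, independent of $t$, such that $\mathbb P(\mathcal E)\ge c\lambda^{-\mu}$.

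Let $\bar w(x)$ be the conditional mean of $w(x,t)$ given the disorder above layer $0$. Let $\tilde w(x)$ be its conditional mean when the disorder in the cone $\mathcal C=\{(x',t'):|x'|\le t'<t\}$ is also given. Both are obtained by setting the unspecified $\xi$ to zero.

By (8), the difference $d=\tilde w-\bar w$ is a linear combination of the functions $g(x-x',t-t')$ with $(x',t')\in\mathcal C$. It therefore vanishes for $|x|>t$, and (11) gives

$$\sum_xd(x)=0 .$$

By (16), $\partial d(x)/\partial\xi(0,0)=w(0,0)\,G(x,t)$. On $\mathcal E$, equations (17) and (19) thus give $\max|d|\ge\eta\lambda e^{\omega t}$, with a conditional probability bounded below independently of $\lambda$. Since $d$ sums to zero, both $\max d$ and $\max(-d)$ are then at least $\eta\lambda e^{\omega t}/B$.

On $\mathcal E$ we also have $|\bar w(x)|\le C_1B\lambda$ for $|x|\le t$, because $M$ is a contraction of range one. Now fix $t$ so large that $\eta e^{\omega t}/B\ge C_1B+2$. With probability at least $c\lambda^{-\mu}$, the event $\mathcal E$ occurs and there are sites $|x_\pm|\le t$ with $\pm\tilde w(x_\pm)\ge2\lambda$.

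On $\mathcal E$, the rule (1) gives $|w(x_\pm,t)|\le C_2\lambda$, where $C_2$ does not depend on $\lambda$. A variable that is at most $C_2\lambda$ and has mean at least $2\lambda$ exceeds $\lambda$ with probability at least $1/C_2$. A union bound over $x_\pm$, together with stationarity, gives $\mathbb P(\pm w>\lambda)\ge c\lambda^{-\mu}$. This completes the proof of (3).

### E. Moments at finite depth

For $1\le n<\mu$, Jensen's inequality gives $\langle|W_H|^n\rangle\le\langle|W|^n\rangle<\infty$.

For $n>\mu$, define $T_H$ like $T$, but using only the first $H$ layers. The proof of (20) gives

$$T_{H+H'}(\eta\lambda\lambda')\ge\eta\, T_H(\lambda)\,T_{H'}(\lambda').$$

Let $y$ be the first site with $|G(y)|>\lambda$, and suppose that it lies in layer $t\le H$. Given $\xi(y)$ and the earlier layers, the mean of $W_H$ is $W_{t-1}+\xi(y)G(y)$. By (17) and Jensen's inequality,

$$\langle|W_H|^n\rangle\ge\eta(\eta\lambda)^nT_H(\lambda).$$

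By (21), we can choose $\lambda$ and $H_0$ such that $q=\eta(\eta\lambda)^nT_{H_0}(\lambda)>1$. The two inequalities above then give $\langle|W_{jH_0}|^n\rangle\ge q^j$. The moments increase with $H$, and (1) gives $|W_H|\le C^H$. This proves (B).

## IV. Further results: the un-averaged response function

In this section $D=1$ and $\kappa\le1$.

### A. The noiseless Green function

The matrices in (8) are

$$M(k)=\begin{pmatrix}1-m+m\cos k&-ic_0\sin k\\-ic_0\sin k&\cos k\end{pmatrix},\qquad b(k)=\sqrt{1-m}\begin{pmatrix}c_0(\cos k-1)\\-i\sin k\end{pmatrix}.$$

By Section II B, wave vectors away from $0$ and $\pi$ contribute exponentially small terms.

Near $k=0$, the matrix $(M-1)/k$ is analytic, with simple eigenvalues $\pm ic_0$ at the origin. The trace of $M$ and its determinant $m+(1-m)\cos k$ are real and even in $k$. The eigenvalues of $M$ are therefore $\Lambda_\pm=\exp(\pm ic_0k-\gamma k^2+O(k^3))$, and

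$$\hat h(k,t)=\sum_\pm\big(\tfrac12+O(k)\big)\Lambda_\pm^t,\qquad \hat g(k,t)=\sum_\pm\big(\pm i\sqrt\gamma\,k+O(k^2)\big)\Lambda_\pm^{t-1},\tag{27}$$

with prefactors independent of $t$.

Near $k=\pi+k'$, one eigenvalue is close to $1-2m$. The other is $-1+k'^2/[2(1-m)]+O(k'^4)$, and its weight in $\hat h$ and $\hat g$ is $O(k'^2)$. This region thus contributes $O(t^{-5/4})$ in $\ell^2$ norm.

Let $\Gamma_t(x)=(4\pi\gamma t)^{-1/2}e^{-x^2/4\gamma t}$. Parseval's identity gives, with errors measured in $\ell^2(\mathbb Z)$,

$$h=\tfrac12\big[\Gamma_t(x+c_0t)+\Gamma_t(x-c_0t)\big]+o(t^{-1/4}),$$

$$g=\sqrt\gamma\,\big[\Gamma_t'(x+c_0t)-\Gamma_t'(x-c_0t)\big]+o(t^{-3/4}).$$

Now $\frac14\int\Gamma_t^2=At^{-1/2}$ and $\gamma\int\Gamma_t'^2=At^{-3/2}$. For any continuous $f$, it follows that

$$\lim_{t\to\infty}t^{1/2}\sum_xh^2f(x/t)=\lim_{t\to\infty}t^{3/2}\sum_xg^2f(x/t)=A\,[f(c_0)+f(-c_0)].\tag{28}$$

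### B. The mean square response and the 'critical' case

Equation (8) gives $R(z)=h(z)+\sum_yg(z-y)\xi(y)R(y)$. The terms are orthogonal, so

$$\langle R(z)^2\rangle=h(z)^2+\kappa\sum_yg(z-y)^2\langle R(y)^2\rangle .$$

Multiply by $e^{-(Et+\beta x)/H}$, with $E>|\beta|$, and sum over $z$. Denote the transforms of $\langle R^2\rangle$, $h^2$ and $g^2$ by $\mathcal R$, $\mathcal H$ and $\mathcal G$. Then

$$\mathcal R=\frac{\mathcal H}{1-\kappa\mathcal G}.$$

Put $E_\pm=E\pm c_0\beta$. From (28) and the exact sum rule $\|g\|=1$, dominated convergence gives

$$\mathcal H\sim A\sqrt{\pi H}\,\big(E_+^{-1/2}+E_-^{-1/2}\big),\qquad 1-\mathcal G\sim2A\sqrt{\pi/H}\,\big(E_+^{1/2}+E_-^{1/2}\big).$$

There are two cases.

- For $\kappa<1$, we have $\mathcal R\sim\mathcal H/(1-\kappa)$. After division by $\sqrt H$, this tends to the transform of the first measure in (7).

- For $\kappa=1$,
$$\frac{\mathcal R}{H}\to\frac1{2\sqrt{E^2-c_0^2\beta^2}}=\iint_{|x|<c_0t}\frac{e^{-Et-\beta x}\,dx\,dt}{2\pi\sqrt{c_0^2t^2-x^2}} .$$

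The continuity theorem for Laplace transforms, in the non-negative variables $t\pm x$, proves (7). The arcsine law has the same origin as in Lamperti's occupation time theorem [17]: the mean square travels along either ray, in flights whose lengths have a $t^{-3/2}$ distribution.

Let $\rho(t)=\sum_x\langle R(x,t)^2\rangle$. Taking $E=1$ and $\beta=0$ also gives

$$\sum_{t<H}\rho(t)\le CH^{2\nu}.\tag{29}$$

### C. A single sample

Let $\Delta=R-h$. In Fourier space,

$$\hat\Delta(k,t)=\sum_{t'<t}\hat g(k,t-t')\,\zeta_{t'}(k),\qquad \zeta_{t'}(k)=\sum_xe^{-ikx}\xi(x,t')R(x,t').$$

The $\zeta_{t'}$ are martingale differences, with $\langle|\zeta_{t'}|^2\rangle=\kappa\rho(t')$.

Fix a small $k_0$. For $|k|\le k_0$, insert (27) and write each eigenvalue as $\Lambda=|\Lambda|e^{i\vartheta}$, with $|\Lambda|\le1$. Summation by parts gives

$$\Big|\sum_{t'<t}\Lambda^{t-1-t'}\zeta_{t'}\Big|\le2\max_{j<t}\Big|\sum_{t'\le j}e^{-i\vartheta t'}\zeta_{t'}\Big| .$$

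Doob's inequality and (29) then give $\langle\max_{t\le H}|\hat\Delta(k,t)|\rangle\le C|k|H^\nu$. For all other $k$, the bound $|\hat g|\le1$ gives $\langle|\hat\Delta(k,t)|^2\rangle\le CH$ for each $t\le H$. In that case $\langle\max_{t\le H}|\hat\Delta(k,t)|\rangle\le CH$.

By Fourier inversion, the left-hand side of (6) is at most

$$\int_{\mathbb R}\frac{dk}{2\pi}\,t^\alpha|\hat f(t^\alpha k)|\,|\hat\Delta(-k,t)|.$$

Since $\hat f$ decays faster than any power, the maximum of this expression over $H/2\le t\le H$ has mean at most $CH^{\nu-\alpha}$. Markov's inequality and the Borel–Cantelli lemma, applied along $H=2^j$, prove (6).

For $\kappa<1$, take $\alpha=1/2$. Almost every sample then shows the two Gaussian peaks of the ordered packing:

$$\sum_xR(x,t)\,f\Big(\frac{x\mp c_0t}{\sqrt t}\Big)\longrightarrow\frac12\int f\,\Gamma_1 .$$

For any $\kappa\le1$, take $\alpha=1$. Since $|\hat h|\le1$ and $\hat h(q/t,t)\to\cos c_0q$, we find almost surely

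$$\sum_xR(x,t)\,f(x/t)\longrightarrow\tfrac12\,[f(c_0)+f(-c_0)].$$

The forces that fill the cone at criticality therefore cancel under coarse-graining. No choice of the law of $p$ produces a single elastic-like hump.

## V. Concluding remarks and open questions

In the three-leg model, a power-law tail needs no tuning of the disorder. A fluctuating opening angle couples the two rays, and rare regions in which the fluctuations are suitably modulated act as amplifiers. The double scalar model has no such coupling, so it does not predict the asymptotic tail of the three-leg model.

This is compatible with the histograms of [3,5], because (3) does not say where the asymptotic regime begins, and $\mu$ can be large. For $p$ uniform on $[0,p_M]$, equations (2) and (4) give

$${\rm Var}\,w=\frac{p_M}{6-4p_M},\qquad \max(3,\,2/p_M)\le\mu<\infty .$$

The negative tail gives a precise form to the 'fragility' discussed in [3,4]. Even under a uniform load and with arbitrarily weak disorder, a positive fraction of the grains deep in the packing is under tension. Dry grains would have to rearrange, so (3) is a statement about the linear model. Whether a power law survives a rule that removes tension is open.

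We have not found $\mu$ in closed form, nor closed the gap in (5). Finally, (C) rules out an elastic-like regime only when the $p(z)$ are independent. The transition proposed in [3,4] involves noise with a non-zero vertical correlation length, which we have not treated.

## References

[1] C.-h. Liu et al., Science **269**, 513 (1995); S. N. Coppersmith, C.-h. Liu, S. Majumdar, O. Narayan and T. A. Witten, Phys. Rev. E **53**, 4673 (1996).

[2] J.-P. Bouchaud, M. E. Cates and P. Claudin, J. Phys. I France **5**, 639 (1995).

[3] P. Claudin, J.-P. Bouchaud, M. E. Cates and J. P. Wittmer, Phys. Rev. E **57**, 4441 (1998).

[4] J.-P. Bouchaud, *Granular media: some ideas from statistical physics*, Les Houches lecture notes, cond-mat/0211196.

[5] J.-P. Bouchaud, P. Claudin, M. E. Cates and J. P. Wittmer, *Models of stress propagation in granular media*, cond-mat/9711135, Sec. 6.2.

[6] R. Rajesh and S. N. Majumdar, Phys. Rev. E **62**, 3186 (2000); A. St. John and H. Mathur, Phys. Rev. E **84**, 051303 (2011).

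[7] F. Rassoul-Agha and T. Seppäläinen, Probab. Theory Relat. Fields **133**, 299 (2005).

[8] J. E. S. Socolar, Phys. Rev. E **57**, 3204 (1998); M. L. Nguyen and S. N. Coppersmith, Phys. Rev. E **59**, 5870 (1999).

[9] C. F. Moukarzel, Phys. Rev. Lett. **81**, 1634 (1998).

[10] L. Yan, J.-P. Bouchaud and M. Wyart, *Edge mode amplification in disordered elastic networks*, arXiv:1608.07222.

[11] H. Kesten, Acta Math. **131**, 207 (1973).

[12] S. Junk and H. Lacoin, *The tail distribution of the partition function for directed polymers in the weak disorder phase*, arXiv:2405.04335.

[13] M. Junk and W.-A. Yong, SIAM J. Numer. Anal. **47**, 1651 (2009).

[14] I. Pinelis, Ann. Probab. **22**, 1679 (1994).

[15] D. L. Burkholder, B. J. Davis and R. F. Gundy, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. 2, 223 (1972).

[16] O. Kallenberg and R. Sztencel, Probab. Theory Relat. Fields **88**, 215 (1991).

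[17] J. Lamperti, Trans. Amer. Math. Soc. **88**, 380 (1958).
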